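\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ss}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\IND}{\mathbb I}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cadlag}{c\`adl\`ag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Causal optimal transport and enlargement of filtrations:\\ an elementary proof of the semimartingale criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
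\maketitle

\begin{abstract}
Acciaio, Backhoff-Veraguas and Zalashko proved that a Brownian motion is a semimartingale in an enlarged filtration exactly when a causal transport problem with total variation cost is finite for some target measure equivalent to Wiener measure. We give a short proof of this theorem in its full generality. Both implications follow from one weighted estimate for discrete Doob decompositions. The argument needs no stochastic integral, no dual predictable projection and no Girsanov theorem.
\\[2ex]
\noindent\textbf{MSC2020 subject classifications:} 60G44, 60J65, 49Q22.
\end{abstract}

\section{Introduction}

Since the works of Jeulin, Yor and Jacod \cite{JY78,Jeu80,Jac85}, many conditions have been found under which a semimartingale keeps this property when information is added to its filtration. Optimal transport entered the subject through \emph{causality}, a constraint on couplings which is rooted in the work of Yamada and Watanabe \cite{YW71} and was developed by Lassalle \cite{Las18}; see \cite{CL24} for more recent results on path space.

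Let $\gamma$ be Wiener measure, $\F$ the canonical filtration and $\G$ any enlargement of it. Acciaio, Backhoff-Veraguas and Zalashko \cite{ABZ20} consider the problem
\begin{equation}\label{eq:CT}
\CT(\nu):=\inf_{\pi\in\Pi^{\F,\G}(\gamma,\nu)}\EE^\pi[V_T(\bar\omega-\omega)],
\end{equation}
where $\pi$ runs over the causal plans from $\gamma$ to $\nu$ and $V_T$ is total variation. Their main theorem \cite[Theorem~3.2]{ABZ20} says that Brownian motion is a $\G$-semimartingale if and only if $\CT(\nu)<\infty$ for some $\nu\sim\gamma$. The purpose of this note is to give a simpler proof of it; see Theorem~\ref{thm:main}.

The original proof uses a different argument for each implication. For sufficiency, it takes the dual predictable projection of $\bar\omega-\omega$, shows that this is continuous by examining predictable jump times, and passes from $\nu$ to $\gamma$ by Girsanov's theorem. For necessity, it changes the measure, applies Girsanov's theorem again, and controls the new drift by the Kunita--Watanabe and Burkholder--Davis--Gundy inequalities. One can instead quote general theorems: that of Stricker \cite{Str77} or of Bichteler--Dellacherie for sufficiency (cf.\ the end of \cite[Appendix~B]{ABZ20}), and Dellacherie's theorem on improving integrability by a change of measure \cite[Ch.~VII]{DM80} for necessity. This only moves the work into those theorems.

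None of these results is used here. We take the discrete Doob decompositions of the coordinate process along dyadic grids, directly under the measure for which a decomposition is wanted, and pass to a weak limit in $L^2$. Two observations make this enough.
\begin{enumerate}
\item[(a)] The variation of the discrete drifts can be estimated against an arbitrary weight $0<w\le1$, which need not be adapted. The choice $w=1\wedge d\nu/d\gamma$ turns a bound under $\nu$ into a decomposition under $\gamma$. No decomposition is ever carried from one measure to another.
\item[(b)] The limiting martingale has second moment at most $T$, and the quadratic variation of the Brownian path already accounts for all of it. By Fatou's lemma there is no room for jumps.
\end{enumerate}
The outcome is Proposition~\ref{prop:dec}, from which each implication follows in a few lines. Besides the quadratic variation of Brownian motion, we quote only weak compactness in $L^2$, the existence of \cadlag\ versions of martingales, and L\'evy's characterization. The last one is not needed for sufficiency.

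Several ingredients are borrowed. Weak limits of discrete Doob decompositions go back to Rao \cite{Rao69}, and in $L^2$ to Graversen and Rao \cite{GR85}; see also \cite[Sect.~2]{CJMS06}. The closest argument to ours is the proof of the Bichteler--Dellacherie theorem by Beiglb\"ock, Schachermayer and Veliyev \cite[Sect.~3]{BSV11}, from which we take the idea of testing against the signs of the discrete drift, i.e.\ identity \eqref{eq:sign} below; see also \cite{BS14}. These two works deal with general integrators, and need stopping times together with a limiting procedure for them. In our setting the weight and the Brownian quadratic variation make stopping unnecessary. The target measure in the proof of necessity is the one chosen in \cite{ABZ20}. What we add is the use of (a) and (b) to obtain the whole theorem from one construction.

The note has two further sections. Section~\ref{sec:setting} fixes the framework and proves three short lemmas. Section~\ref{sec:main} contains the construction and the proof of the theorem. The textbook facts we quote are stated in Appendix~\ref{app}.\\

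\noindent{\bf Notation.} We write $\EE^\mu$ for integration against $\mu$, and $\mu\sim\nu$ if the two measures have the same null sets. The total variation of a path $Z$ on $[0,T]$ is $V_T(Z)$. Results of \cite{ABZ20} are numbered as in the arXiv version.

\section{Setting and preliminary results}\label{sec:setting}

\subsection{Path space and causal plans.}
Fix $T>0$. Let $\C$ be the space of continuous paths $[0,T]\to\R$ starting at $0$, with coordinate process $W$, right-continuous canonical filtration $\F$ and Wiener measure $\gamma$. Points of $\C\times\C$ are written $(\omega,\bar\omega)$. Throughout, $\G$ is an arbitrary right-continuous filtration with
\[
\F_t\subseteq\G_t\subseteq\F_T,\qquad t\in[0,T].
\]
A process $Z$ with paths in $\C$, defined on any probability space, induces the right-continuous filtrations $\F^Z:=Z^{-1}(\F)$ and $\G^Z:=Z^{-1}(\G)$. In statements about martingales and Brownian motions, filtrations are completed with the null sets of the measure at hand. As in \cite{ABZ20}, the \emph{semimartingale decomposition} of $Z$ is its unique representation as a continuous local martingale plus a continuous adapted process of finite variation, both starting at $0$. A process $X$ of law $\gamma$ is a Brownian motion in a filtration $\HH$ if it is adapted and $(X_u-X_t)_{u\ge t}$ is independent of $\HH_t$ for every $t$.

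\begin{definition}[Causal couplings and plans]
A pair $(X,Y)$ of processes with paths in $\C$ is a \emph{causal coupling} (with respect to $\F^X$ and $\G^Y$) if
\begin{equation}\label{eq:causal}
\PP(D\,|\,\F^X_T)=\PP(D\,|\,\F^X_t)\quad\text{a.s.,}\qquad\text{for all }t\in[0,T],\ D\in\G^Y_t.
\end{equation}
The set $\Pi^{\F,\G}(\gamma,\nu)$ of \emph{causal plans} consists of the laws of the causal couplings in which $X$ has law $\gamma$ and $Y$ has law $\nu$.
\end{definition}

For a plan $\pi$ with disintegration $\gamma(dx)\pi^x(dy)$, condition \eqref{eq:causal} says that $x\mapsto\pi^x(D)$ is measurable for the $\gamma$-completion of $\F_t$ whenever $D\in\G_t$. This is the formulation in \cite[Definition~2.1]{ABZ20}. The next lemma is known, see \cite{Las18} and \cite[Lemma~2.6]{ABZ20}; we include a proof.

\begin{lemma}\label{lem:causal}
If $X$ has law $\gamma$, then $(X,Y)$ is causal if and only if $X$ is a Brownian motion in $\F^X\vee\G^Y$.
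\end{lemma}

\begin{proof}
Fix $t$ and put $R:=(X_u-X_t)_{u\ge t}$. Since $\F^X_T=\F^X_t\vee\sigma(R)$, condition \eqref{eq:causal} at time $t$ means that
\[
\PP(D\cap E\cap \Gamma)=\EE\big[\PP(D\,|\,\F^X_t)\,\IND_E\,\IND_\Gamma\big]\qquad\text{for all }D\in\G^Y_t,\ E\in\F^X_t,\ \Gamma\in\sigma(R).
\]
As $R$ is independent of $\F^X_t$, the right-hand side equals $\PP(D\cap E)\PP(\Gamma)$. So the condition holds exactly when $R$ is independent of $\F^X_t\vee\G^Y_t$.
\end{proof}

\subsection{Dyadic sums.}
The $n$-th grid consists of the times $t^n_k:=kT2^{-n}$, $0\le k\le 2^n$. For a path $Z$ set
\[
\Delta^n_kZ:=Z_{t^n_{k+1}}-Z_{t^n_k},\qquad
V^n(Z):=\sum_{k<2^n}|\Delta^n_kZ|,\qquad
Q^n_t(Z):=\sum_{k:\,t^n_{k+1}\le t}(\Delta^n_kZ)^2 .
\]
The sums $V^n(Z)$ increase with $n$, and their limit is $V_T(Z)$ if $Z$ is right-continuous. Under $\gamma$, the mean of $Q^n_t(W)$ tends to $t$ and its variance is at most $2^{1-n}T^2$, so
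\begin{equation}\label{eq:qv}
Q^n_t(W)\to t\qquad\text{$\gamma$-a.s.\ and in }L^2(\gamma).
\end{equation}
If $Z$ is a continuous path and $A$ is any path of finite variation, then
\begin{equation}\label{eq:cross}
\big|Q^n_t(Z-A)-Q^n_t(Z)-Q^n_t(A)\big|\le 2\,V_T(A)\max_k|\Delta^n_kZ|\to0 .
\end{equation}

\begin{lemma}\label{lem:levy}
Let $Y$ have a law absolutely continuous with respect to $\gamma$, and suppose that $Y$ has the semimartingale decomposition $Y=M+A$ in $\G^Y$. Then $M$ is a Brownian motion in $\G^Y$, and $(M,Y)$ is causal.
\end{lemma}

\begin{proof}
We have $Q^n_t(A)\le V_T(A)\max_k|\Delta^n_kA|\to0$, so $Q^n_t(M)\to t$ a.s.\ by \eqref{eq:qv} and \eqref{eq:cross}. By L\'evy's theorem (A3), $M$ is a Brownian motion in $\G^Y=\F^M\vee\G^Y$. Now apply Lemma~\ref{lem:causal}.
\end{proof}

Let $\Ss$ be the set of all functions on $\C$ of the form
\[
S=\sum_{k<2^n}h_k\,\Delta^n_kW,\qquad n\in\NN,\quad h_k:\C\to[-1,1]\ \ \G_{t^n_k}\text{-measurable}.
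\]
These finite sums link the transport cost to the semimartingale property.

\begin{lemma}\label{lem:sum}
Let $(X,Y)$ be causal, with $X$ of law $\gamma$. For every $S\in\Ss$ there is a random variable $\eta\ge0$ such that
\[
|S(Y)|\le V_T(Y-X)+\eta\qquad\text{and}\qquad\EE[\eta]\le\sqrt T .
\]
\end{lemma}

\begin{proof}
The first inequality holds with $\eta:=|\sum_kh_k(Y)\Delta^n_kX|$. By Lemma~\ref{lem:causal} the terms of this sum are martingale differences, whence $\EE[\eta^2]\le\sum_k\EE[(\Delta^n_kX)^2]=T$.
\end{proof}

\section{Semimartingale decomposition and causal transport}\label{sec:main}

\subsection{A weighted decomposition}
The following result will be applied twice, once for each implication of the theorem.

\begin{proposition}\label{prop:dec}
Let $\mu$ be a probability measure on $\C$ with a bounded density with respect to $\gamma$, and let $w:\C\to(0,1]$ be measurable. Assume that
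\[
K:=\sup_{S\in\Ss}\EE^\mu[w\,|S|]<\infty .
\]
Then there is a continuous $(\mu,\G)$-martingale $M$ with $M_0=0$ such that $A:=W-M$ satisfies
\begin{equation}\label{eq:bound}
\EE^\mu[w\,V_T(A)]\le K+\sqrt T .
\end{equation}
In particular $V_T(A)<\infty$ $\mu$-a.s., and $W=M+A$ is a $(\mu,\G)$-semimartingale decomposition.
\end{proposition}

\begin{proof}
All expectations are taken under $\mu$. Since the density of $\mu$ is bounded, $W$ is square integrable and, by \eqref{eq:qv}, $q_n:=\EE[Q^n_T(W)]\to T$.

\emph{Step 1: discrete time.} On the $n$-th grid write $W=M^n+A^n$, where
\[
A^n_0:=0,\qquad\Delta^n_kA^n:=\EE[\Delta^n_kW\,|\,\G_{t^n_k}].
\]
Then $M^n$ is a martingale on this grid, with $M^n_0=0$. Subtracting a conditional expectation does not increase the $L^2$-norm, so
\begin{equation}\label{eq:L2}
\EE[(M^n_T)^2]=\sum_k\EE[(\Delta^n_kM^n)^2]\le q_n .
\end{equation}
With the $\G_{t^n_k}$-measurable signs $h_k:=\sgn(\Delta^n_kA^n)$ we have
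\begin{equation}\label{eq:sign}
V^n(A^n)=\sum_kh_k\,\Delta^n_kW-\sum_kh_k\,\Delta^n_kM^n .
\end{equation}
The first sum belongs to $\Ss$. The second has orthogonal terms, so its second moment is at most $q_n$ by \eqref{eq:L2}. As $w\le1$, we obtain
\begin{equation}\label{eq:discrete}
\EE[w\,V^n(A^n)]\le K+\sqrt{q_n}.
\end{equation}

\emph{Step 2: the limit.} By \eqref{eq:L2} and (A1), along a subsequence $M^n_T$ converges weakly in $L^2(\mu)$ to some $\xi$ with $\EE[\xi^2]\le T$. Let $M$ be a \cadlag\ version of $M_t=\EE[\xi\,|\,\G_t]$, see (A2), and put $A:=W-M$. Conditional expectation is weakly continuous. Hence, along the subsequence, $M^n_t=\EE[M^n_T\,|\,\G_t]\to M_t$ and $A^n_t\to A_t$ weakly, for each $t$ lying in some grid. In particular $M_0=0$.

The functional $\zeta\mapsto\EE[w|\zeta|]=\sup_{|g|\le1}\EE[wg\zeta]$ is weakly lower semicontinuous on $L^2(\mu)$. So for fixed $m$, along the subsequence,
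\[
\EE[w\,V^m(A)]\le\liminf_n\EE[w\,V^m(A^n)]\le\liminf_n\EE[w\,V^n(A^n)]\le K+\sqrt T,
\]
by \eqref{eq:discrete}. Monotone convergence in $m$ gives \eqref{eq:bound}. Since $w>0$, it follows that $V_T(A)<\infty$ a.s.

\emph{Step 3: continuity.} Let $J:=\sup_{0<t\le T}|A_t-A_{t-}|$. The increment of $A$ over the interval $(t^n_k,t^n_{k+1}]$ containing a given $t$ tends to $A_t-A_{t-}$, so $\liminf_nQ^n_T(A)\ge J^2$. By \eqref{eq:qv} and \eqref{eq:cross}, $\liminf_nQ^n_T(M)\ge T+J^2$ a.s. Fatou's lemma and the orthogonality of the increments of $M$ now yield
\[
T+\EE[J^2]\le\liminf_n\EE[Q^n_T(M)]=\EE[\xi^2]\le T .
\]
Thus $J=0$ a.s., that is, $A$ and $M$ are continuous.
\end{proof}

\subsection{The semimartingale preservation property}

\begin{theorem}[{\cite[Theorem~3.2]{ABZ20}}]\label{thm:main}
These two conditions are equivalent:
\begin{itemize}
\item[(i)] on every probability space, every process $B$ that is a Brownian motion in $\F^B$ is a semimartingale in $\G^B$;
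\item[(ii)] there is a probability measure $\nu\sim\gamma$ with $\CT(\nu)<\infty$.
\end{itemize}
If they hold, and $B=\widetilde B+N$ is the semimartingale decomposition of such a $B$ in $\G^B$, then the coupling $(\widetilde B,B)$ is causal with respect to $\F^{\widetilde B}$ and $\G^B$.
\end{theorem}

\begin{proof}
$(ii)\Rightarrow(i)$: Let $w:=1\wedge d\nu/d\gamma$, for a strictly positive version of the density. Apply Lemma~\ref{lem:sum} to $(\omega,\bar\omega)$ under each $\pi\in\Pi^{\F,\G}(\gamma,\nu)$. This gives
\[
\EE^\gamma[w\,|S|]\le\EE^\nu[|S|]\le\CT(\nu)+\sqrt T\qquad\text{for all }S\in\Ss.
\]
Proposition~\ref{prop:dec} with $\mu=\gamma$ provides a $(\gamma,\G)$-semimartingale decomposition $W=M+A$, in which $M$ is a martingale. Any Brownian motion $B$ has law $\gamma$, and $\G^B=B^{-1}(\G)$. Therefore $M(B)$ is a continuous $\G^B$-martingale, and $B-M(B)=A(B)$ has finite variation.

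$(i)\Rightarrow(ii)$: By (i), $W$ has a $(\gamma,\G)$-semimartingale decomposition $W=\widetilde W+U$, and $(\widetilde W,W)$ is causal with $\widetilde W$ of law $\gamma$, by Lemma~\ref{lem:levy}. Define $\nu\sim\gamma$ by $d\nu/d\gamma:=c/(1+V_T(U))$, where $c$ is the normalizing constant. For $S\in\Ss$, Lemma~\ref{lem:sum} gives
\[
\EE^\nu[|S|]\le c\,\EE^\gamma\Big[\frac{V_T(U)+\eta}{1+V_T(U)}\Big]\le c\,(1+\sqrt T).
\]
Proposition~\ref{prop:dec} with $\mu=\nu$ and $w=1$ provides a $(\nu,\G)$-semimartingale decomposition $W=M+A$ with $\EE^\nu[V_T(A)]<\infty$. By Lemma~\ref{lem:levy}, the law of $(M,W)$ under $\nu$ lies in $\Pi^{\F,\G}(\gamma,\nu)$. Hence $\CT(\nu)\le\EE^\nu[V_T(A)]<\infty$.

The last assertion is Lemma~\ref{lem:levy} with $Y=B$.
\end{proof}

We close with two by-products, neither of which was needed above.

\begin{remark}[Almost surely finite cost]
Condition (i) already follows if, for some $\nu\sim\gamma$ and $\pi\in\Pi^{\F,\G}(\gamma,\nu)$, the cost $V:=V_T(\bar\omega-\omega)$ is $\pi$-a.s.\ finite. Only the weight has to be changed. Choose $g:\C\to(0,1]$ with $g(\bar\omega)=\EE^\pi[(1+V)^{-1}\,|\,\bar\omega]$, and let $w:=g\cdot(1\wedge d\nu/d\gamma)$. By Lemma~\ref{lem:sum},
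\[
\EE^\gamma[w\,|S|]\le\EE^\pi\Big[\frac{|S(\bar\omega)|}{1+V}\Big]\le1+\sqrt T\qquad\text{for all }S\in\Ss,
\]
so Proposition~\ref{prop:dec} applies with $\mu=\gamma$.
\end{remark}

\begin{remark}[Optimal plans]
Suppose that $d\nu/d\gamma$ is bounded and $\CT(\nu)<\infty$, as is the case for the measure built in the proof of $(i)\Rightarrow(ii)$. By Lemma~\ref{lem:sum}, Proposition~\ref{prop:dec} applies with $\mu=\nu$ and $w=1$. The martingale sums in \eqref{eq:sign} and in the proof of Lemma~\ref{lem:sum} have mean zero, so \eqref{eq:discrete} improves to
\[
\EE^\nu[V^n(A^n)]\le\sup_{S\in\Ss}\EE^\nu[S]\le\CT(\nu).
\]
Step~2 then gives $\EE^\nu[V_T(A)]\le\CT(\nu)$, and the law of $(M,W)$ under $\nu$ is optimal for \eqref{eq:CT}. For general $\nu\ll\gamma$, optimality is a separate result, \cite[Theorem~3.1]{ABZ20}, which we neither use nor reprove.
\end{remark}

\appendix

\section{Classical facts}\label{app}
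Below, $\HH$ is a complete right-continuous filtration on some probability space.
\begin{itemize}
\item[(A1)] A bounded sequence $(\xi_n)$ in a Hilbert space has a weakly convergent subsequence, and its limit $\xi$ satisfies $\|\xi\|\le\limsup_n\|\xi_n\|$.
\item[(A2)] For integrable $\xi$, the martingale $(\EE[\xi\,|\,\HH_t])_{t\in[0,T]}$ has a \cadlag\ version; see \cite[Ch.~II, \S2]{RY99}.
\item[(A3)] (L\'evy) Let $M$ be a continuous $\HH$-local martingale with $M_0=0$. If its quadratic variation, that is, the limit in probability of $Q^n_t(M)$, equals $t$ for every $t\in[0,T]$, then $M$ is a Brownian motion in $\HH$; see \cite[Ch.~IV, Theorems~1.8 and~3.6]{RY99}.
\end{itemize}

\end{document}
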